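\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ul}{\underline}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Kos}{\mathrm{Kos}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
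\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The projective McKay correspondence\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite subgroup of $PGL_2(\C)$, Brav attached to each height function a derived equivalence between equivariant sheaves on $T^*\PP^1$ and modules over a preprojective algebra, and related these equivalences by spherical twists.

We extend his theorem to all finite subgroups of $PGL_n(\C)$, and to quotients of weighted projective spaces. A height function gives a tilting bundle on the cotangent bundle, with Koszul endomorphism algebra, and a derived equivalence across the Mukai flop. These equivalences differ by $\PP$-twists. Conversely, every tilting bundle that is pulled back from the base and remains tilting across the flop comes from a height function. For the canonical bundle we prove the parallel statement with spherical twists, and a converse that allows an arbitrary smooth and proper base.
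\end{abstract}

\section{Introduction}

The McKay graph \cite{mck} of a non-trivial finite group $G\subset SL_2(\C)$ is an affine Dynkin diagram $\Gamma$, and $G$-equivariant coherent sheaves on $\C^2$ are the same as finitely generated modules over the preprojective algebra $\Pi_\Gamma$. When $G$ contains $-1$, there is a projective version of this correspondence for $\tG=G/\pm1$. Kirillov \cite{kir} attached to every height function $h$ on $\Gamma$ an equivariant tilting bundle $F^h$ on $\PP^1$. Brav \cite[Theorem 4.1, Proposition 4.5]{brav} showed that its pull-back to the cotangent bundle gives an equivalence
$$D^b_{\tG}(T^*\PP^1)\simeq D^b(\Pi_\Gamma).$$
He also showed that a spherical twist carries the simple objects for one height function to those for the next \cite[Theorem 5.8]{brav}.

\medskip

Our aim is to prove this theorem in every dimension, together with its converse. Let $V$ be a vector space of dimension $n=d+1\geq2$, let $\tG\subset PGL(V)$ be any finite subgroup, and let $G$ be its preimage in $SL(V)$. Put $X=[\PP(V)/\tG]$. More generally, $X$ may be the quotient of a weighted projective space attached to a \emph{junior weighting} of a finite group $G\subset SL(V)$ (Definition~\ref{weighting}). For $n=2$ this brings in the cyclic groups of odd order $\geq3$.

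A \emph{height function} is a rational function $h$ on the vertices of the McKay quiver, with prescribed values modulo $\Z$, such that
$$h(i)<h(j)+1\quad\text{for every arrow }i\to j.$$
It determines a bundle $F^h$ on $X$ and a quiver $Q_h$, made of the arrows that run downhill. Lowering $h$ by one at a source $i$ of $Q_h$ gives a new height function $\sigma_i^-h$, and these moves connect all height functions.

The surface $T^*\PP^1$ has two generalizations: the cotangent bundle $Y=T^*X$, and the total space $K$ of the canonical bundle of $X$. Our main results concern $Y$ and its Mukai flop $Y'$, the cotangent bundle of the dual projective space.

\begin{enumerate}
\item Every height function gives equivalences
$$D^b(Y)\simeq D^b(C_h)\simeq D^b(Y'),$$
where $C_h$ is a Koszul algebra of global dimension $2d$ whose quiver is the double of $Q_h$ (Theorem~\ref{cotan}). For $n=2$ it is $\Pi_\Gamma$.

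\item Let $\Theta_h\colon D^b(Y)\to D^b(Y')$ be the composite. The simple object $\E_i^h$ at a source $i$ is a $\PP^d$-object, and there is an isomorphism of functors
$$\Theta_h\cong\Theta_{\sigma_i^-h}\circ\mathsf P_{\E_i^h},$$
where $\mathsf P$ is the $\PP$-twist of Huybrechts--Thomas (Theorem~\ref{ptwist}).

\item Let $F$ be any vector bundle on $X$ whose pull-back to $Y$ is tilting and agrees, away from the zero section, with a tilting bundle on $Y'$. Then $F$ is one of the $F^h$, up to multiplicities of summands (Theorem~\ref{complete}).
\end{enumerate}

On the canonical bundle, every height function gives an equivalence $D^b(K)\simeq D^b_G(V)$, and Theorem~\ref{stwist} shows that these functors differ by spherical twists. Theorem~\ref{converse} shows that our range of examples cannot be enlarged. If $D^b_G(V)$ is the derived category of the canonical bundle of any smooth and proper base of dimension $d$, commutative or not, then the base is derived equivalent to $X$ for some junior weighting of $G$.

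\medskip
The following table compares the three settings.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
$T^*\PP^1$ & $Y=T^*X$ & $K$\\ \hline\hline
Dimension $2$ & Dimension $2d$ & Dimension $d+1$\\ \hline
Double of $\Gamma$ & Double of $Q_h$ & McKay quiver\\ \hline
$D^b(\Pi_\Gamma)\simeq D^b_G(\C^2)$ & $D^b(C_h)\simeq D^b(Y')$ & $D^b_G(V)$\\ \hline
Spherical twists & $\PP^d$-twists & Spherical twists\\ \hline
\end{tabular}
\end{center}

\medskip

Several special cases are known. For trivial $\tG$, the two sides of the Mukai flop are derived equivalent by Kawamata \cite{kaw} and Namikawa \cite{nam}. The tilting bundle appears in Toda--Uehara \cite{tu} and Hara \cite{hara}, and the relation with $\PP$-twists is due to Cautis \cite{cautis} and Addington--Donovan--Meachan \cite{adm}. For a general group, the height functions with values in a half-open interval of length one are the usual grade restriction windows \cite{vdb,hl}, and our use of Koszul complexes is modelled on the window shifts of \cite{hls,adm}. Height functions can be arbitrarily wider than a window (Example~\ref{wide}).

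The equivalences for $X$ and $K$ in Section~\ref{base} can also be deduced from Minamoto--Mori \cite{mm}, and we claim no novelty for them. For abelian $G$ they belong to the theory of higher preprojective algebras of type $\widetilde A$ \cite{air,hio}. In that case Dramburg--Gasanova \cite{dg} classified the cuts using height functions and junior elements, and Tomonaga \cite{tom} classified the tilting sums of line bundles on $X$ by upper sets. Preprojective gradings on skew group algebras of non-abelian groups were studied by Thibault \cite{thib} and, for $n=3$, in \cite{dg3,dram}. These works concern gradings on one fixed algebra, whereas Theorem~\ref{converse} starts from a derived equivalence with a dg algebra.

\begin{rem}
We do not classify all derived equivalences between $Y$ and $Y'$, or the tilting bundles that are not pulled back from $X$. Nor do we determine the relations among the twists.
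\end{rem}

Section~\ref{affine} sets up height functions. Sections~\ref{base} and \ref{cotangent} construct the equivalences, and Section~\ref{twists} compares them. Section~\ref{range} proves the converse for canonical bundles. We work over $\C$, use right modules, and write $\ii=\sqrt{-1}$.

\section{The affine McKay correspondence and height functions}\label{affine}

Let $G\subset SL(V)$ be finite, with irreducible representations $W_i$, $i\in I$. The McKay quiver has $\dim\Hom_G(W_i,V\otimes W_j)$ arrows from $i$ to $j$. Put
$$S=\Sym V^*,\qquad R=S^G,\qquad W=\bigoplus_iW_i,\qquad B=(S\otimes\End W)^G.$$
The sheaf $W\otimes\OO_V$ is a projective generator of $\Coh_G(V)$, so this category is equivalent to that of finitely generated $B$-modules \cite[Theorem 2.1]{brav}. The algebra $B$ is Morita equivalent to $S\rtimes G$. It has global dimension $n$ and is finite over its centre $R$.

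\begin{defn}\label{weighting}
A \emph{weighting} of $G$ is a diagonalizable $L\in\End_G(V)$ with positive eigenvalues such that $z=\exp(2\pi\ii L)$ lies in $G$. It is \emph{junior} if $\tr L=1$.
\end{defn}

The element $z$ is central and $\tr L$ is a positive integer. The eigenvalues of a junior weighting lie in $(0,1)$. Thus junior weightings correspond to central elements of age one without the eigenvalue $1$.

Given a weighting, set
$$\hG=(G\times\C)/\langle(z,-1)\rangle,\qquad \chi(g,t)=e^{2\pi\ii t}.$$
Then $\hG$ is a one-dimensional reductive group and $\chi$ is a character with kernel $G$. We let $(g,t)$ act on $V$ by $g\exp(2\pi\ii tL)$, so that $\det V=\chi^{\tr L}$. The quotient
$$X=X_L=[(V\smallsetminus0)/\hG]$$
is a smooth proper Deligne--Mumford stack of dimension $d$. If $G$ is the preimage of $\tG\subset PGL(V)$, then the scalar $L=1/n$ is a junior weighting and $X=[\PP(V)/\tG]$.

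The irreducible representations of $\hG$ are the $W_i\langle q\rangle$, where $q$ is a rational number such that $z$ acts on $W_i$ by $e^{2\pi\ii q}$, and $(g,t)$ acts by $e^{2\pi\ii qt}g$. We call $q$ the \emph{weight}. Tensoring with $\chi$ raises it by one. A \emph{lift} is a choice of such a weight $h(i)$ for every $i\in I$, and we write
$$U_i^h=W_i\langle h(i)\rangle,\qquad U^h=\bigoplus_iU_i^h.$$
A lift makes $B$ into a $\Z$-graded algebra $B^h$, with
\begin{equation}\label{grading}
B^h_m=\Hom_{\hG}(\Sym V\otimes U^h,\;U^h\otimes\chi^m).
\end{equation}
The sheaves $U^h\otimes\chi^m\otimes\OO_V$ are projective generators of $\Coh_{\hG}(V)$. So this category is equivalent to that of finitely generated graded $B^h$-modules, and tensoring with $\chi$ corresponds to the shift $(1)$.

\medskip

From here until Section~\ref{range}, we fix a junior weighting.

\begin{defn}
A \emph{height function} is a lift $h$ with $h(i)<h(j)+1$ for every arrow $i\to j$. The quiver $Q_h$ consists of the arrows with $h(i)>h(j)$. For a source $i$ of $Q_h$, the lift $\sigma_i^-h$ is obtained by subtracting $1$ from $h(i)$.
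\end{defn}

The lift with values in a given half-open interval of length one is a height function. If $h$ is a height function, so is $h+m$ for $m\in\Z$. For $n=2$ and $L=1/2$, the functions $2h$ are the height functions of \cite{kir,brav}.

For a lift $h$, let $\U^+$ be the class of finite sums of the $U_i^h\otimes\chi^m$ with $m\geq0$. Define $\U^-$ in the same way with $m<0$.

\begin{lemma}\label{heights}
\begin{enumerate}
\item A lift $h$ is a height function if and only if $V\otimes\U^+\subset\U^+$, and if and only if $V^*\otimes\U^-\subset\U^-$.
\item Let $h$ be a height function and $i$ a source of $Q_h$. Put $u=U_i^h$ and $u'=u\otimes\chi^{-1}$. Then $V\otimes u'\in\U^+$, and $\sigma_i^-h$ is a height function. For $0<p<n$, the representation $\bigwedge^pV\otimes u'$ is a sum of copies of the $U_j^h$ with $j\neq i$.
\item If $h'\leq h$ are height functions, then $h'$ is obtained from $h$ by a sequence of moves $\sigma_i^-$. In particular, any two height functions are connected by these moves and their inverses.
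\end{enumerate}
\end{lemma}

\begin{proof}
1. An arrow $i\to j$ corresponds to a summand $W_i\subset V_a\otimes W_j$, where $V_a$ is an eigenspace of $L$ and $0<a<1$. It gives a summand $U_i^h\otimes\chi^m$ of $V\otimes U_j^h$, where $m$ is the integer $h(j)+a-h(i)$. Now $m\geq0$ exactly when $h(i)<h(j)+1$. This proves the first equivalence, and the second follows by adjunction. Note that for a height function, the arrow lies in $Q_h$ exactly when $m=0$.

2. No arrow of $Q_h$ ends at $i$, so $V\otimes u\in\chi\otimes\U^+$. Hence $V\otimes u'\in\U^+$, and $\sigma_i^-h$ is a height function by part 1. The representation
$$\textstyle\bigwedge^pV\otimes u'\cong\bigwedge^{n-p}V^*\otimes u$$
lies in both $\U^+$ and $\chi\otimes\U^-$, so it is a sum of copies of the $U_j^h$. Its weights are smaller than $h(i)$, so $u$ does not occur.

3. Among the vertices with $h'(i)<h(i)$, choose one with $h(i)$ maximal. An arrow $j\to i$ of $Q_h$ would give $h'(j)=h(j)>h(i)\geq h'(i)+1$, which is impossible. So $i$ is a source and $h'\leq\sigma_i^-h$, and we conclude by induction. Finally, any two height functions $h_1,h_2$ lie above $h_1-m$ for large $m$.
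\end{proof}

\section{McKay correspondence for $X$ and its canonical bundle}\label{base}

All our stacks are quotients of smooth quasi-affine varieties by $\hG$. A vector bundle on such a stack $Z$ is \emph{tilting} if it has no higher self-extensions and generates the derived category of quasi-coherent sheaves. We use the standard fact \cite{keller} that a tilting bundle $\F$ gives an equivalence $\RHom(\F,-)\colon D^b(Z)\to\perf\End(\F)$, with inverse $-\otimes^L_{\End(\F)}\F$.

A representation $U$ of $\hG$ defines a vector bundle $\ul U$ on $X$. The cohomology of $V\smallsetminus0$ gives
\begin{equation}\label{cohomology}
\begin{aligned}
\Hom(\ul U,\ul U')&=\Hom_{\hG}(\Sym V\otimes U,\;U'),\\
\Ext^d(\ul U,\ul U')&=\Hom_{\hG}(U,\;\Sym V\otimes\chi\otimes U'),
\end{aligned}
\end{equation}
and the other $\Ext$ groups vanish. In particular, irreducible representations give exceptional bundles, and a non-zero map between two distinct ones strictly raises the weight. So $\End(\ul U)$ always has finite global dimension.

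The tangent bundle $T$ of $X$ fits into the Euler sequence
\begin{equation}\label{euler}
0\to\OO\to\ul V\to T\to0.
\end{equation}
The first map is the section $v\mapsto Lv$. After applying the automorphism $L^{-1}$ of $\ul V$, we take it to be the tautological section $v$. The canonical bundle is $\omega=\ul\chi^{-1}$.

For a height function $h$, put $F_i^h=\ul U_i^h$ and $F^h=\bigoplus_iF_i^h$. When $L=1/n$, the bundle $F_i^h$ is $W_i\otimes\OO(nh(i))$ on $\PP(V)$.

\begin{example}\label{wide}
Let $\tG\subset PGL_n(\C)$ be the image of the diagonal matrices whose entries are $r$th roots of unity, and let $L=1/n$. The character group of $\hG$ has generators $x_1,\dots,x_n$ with $rx_1=\dots=rx_n=:c$, and $\chi=\sum x_k$. By Lemma~\ref{heights}, the non-negative combinations of the $x_k$ are the irreducibles in $\U^+$ for a height function $h$. Neither $-\chi$ nor $dc-\chi=\sum(r-1)x_k-c$ is such a combination. So $F^h$ has summands with underlying line bundles $\OO$ and $\OO(dr)$, whereas degrees in a window differ by at most $d$.
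\end{example}

The next two lemmas extend \cite[Lemmas 3.3 and 3.4]{brav}. In both, $h$ is a height function.

\begin{lemma}\label{vanishing}
We have $\Ext^{p}(F^h,\ul U\otimes T^{\otimes k})=0$ for $p>0$, $k\geq0$ and $U\in\U^+$.
\end{lemma}

\begin{proof}
The summands of $\Sym V\otimes\chi\otimes U$ lie in $\chi\otimes\U^+$, so none occurs in $U^h$. By \eqref{cohomology} this settles $k=0$. For $k>0$, tensor \eqref{euler} with $\ul U\otimes T^{\otimes(k-1)}$ and apply the inductive hypothesis to $U$ and $V\otimes U$.
\end{proof}

\begin{lemma}\label{generation}
The bundle $F^h$ generates the derived category of quasi-coherent sheaves on $X$.
\end{lemma}

\begin{proof}
For a source $i$, the Koszul complex of the nowhere vanishing section $v$ gives an exact sequence
$$\textstyle0\to\ul u'\to\ul V\otimes\ul u'\to\dots\to\bigwedge^{d}\ul V\otimes\ul u'\to\ul u\to0.$$
By Lemma~\ref{heights}, the thick subcategory generated by $F^h$ is therefore unchanged by $\sigma_i^-$, and so is independent of $h$. Every irreducible representation occurs in some $U^{h+m}$, so this subcategory contains all $\ul U$. These generate, because $V\smallsetminus0$ is quasi-affine and $\hG$ is reductive.
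\end{proof}

For the total space of any vector bundle on $X$, we write $\pi$ for the projection and $s$ for the zero section, and put $\F_i^h=\pi^*F_i^h$ and $\F^h=\pi^*F^h$. Let $K$ be the total space of $\omega$. The complement of its zero section is $K^\circ=[(V\smallsetminus0)/G]$.

\begin{theorem}\label{canon}
Let $h$ be a height function. Then $F^h$ is tilting on $X$, and $\F^h$ is tilting on the total space of $\Omega_X^p$ for $1\leq p\leq d$. On $K$ we have $\End(\F^h)=\End(\F^h|_{K^\circ})=B$, and hence an equivalence
$$R\Psi^K_h=\RHom(\F^h,-)\colon D^b(K)\longrightarrow D^b(B)\simeq D^b_G(V).$$
\end{theorem}

\begin{proof}
The two lemmas show that $F^h$ is tilting. The sheaf $\pi_*\OO=\Sym(\bigwedge^pT)$ is a sum of summands of tensor powers of $T$, so $\F^h$ has no higher self-extensions by Lemma~\ref{vanishing}. It generates because $\pi$ is affine. Finally,
$$\End(\F^h|_{K^\circ})=\bigoplus_{m\in\Z}\Hom(F^h,F^h\otimes\ul\chi^m)=B^h,$$
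and $\End(\F^h)$ is the part with $m\geq0$. The part with $m<0$ vanishes by \eqref{grading} and Lemma~\ref{heights}.
\end{proof}

In the other direction, if $\pi^*F$ is tilting then so is $F$. Indeed, $\Ext^p(F,F)$ is a summand of $\Ext^p(\pi^*F,\pi^*F)$, and $\RHom(F,E)=\RHom(\pi^*F,s_*E)$.

\begin{propo}\label{onlyK}
If $\pi^*\ul U$ is tilting on $K$, then the irreducible summands of $U$ are the $U_i^h$ for a height function $h$.
\end{propo}

\begin{proof}
Both $\ul U$ and the bundles $F^h$ are tilting on $X$. Comparing ranks of $K_0(X)$ shows that $U$ has $|I|$ distinct irreducible summands. For $m\geq1$ we have
$$0=\Ext^d(\ul U,\ul U\otimes\omega^{1-m})=\Hom_{\hG}(U,\Sym V\otimes U\otimes\chi^m).$$
The term $\Sym^0V$ shows that no two summands differ by a non-trivial power of $\chi$. So they are the $U_i^h$ for a lift $h$. The term $\Sym^1V$ shows that $V\otimes U^h\in\U^+$, so $h$ is a height function.
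\end{proof}

\section{McKay correspondence for $T^*X$}\label{cotangent}

Let $N\subset V\times V^*$ be the quadric defined by $\mu(v,\xi)=\xi(v)=0$. Consider the open substacks
$$Y=\{v\neq0\},\qquad Y'=\{\xi\neq0\},\qquad Y^\circ=Y\cap Y'$$
of $[N/\hG]$. By \eqref{euler}, $Y=T^*X$ and $Y^\circ$ is the complement of the zero section.

The situation is symmetric. The transpose of $L$ is a junior weighting of $G\subset SL(V^*)$, whose group is identified with $\hG$ by $t\mapsto-t$. This reverses the McKay quiver and changes the sign of weights, so it takes a height function $h$ to the height function $-h$. In particular $Y'$ is the cotangent bundle of $[(V^*\smallsetminus0)/\hG]$.

The algebra $\C[N]$ is bigraded by the degrees in $v$ and in $\xi$. So for each representation $U$ we have a bigraded Noetherian algebra
$$C(U)=(\C[N]\otimes\End U)^{\hG}.$$
Put $C_h=C(U^h)$. Koszulity will always refer to the total degree. The next proof adapts a duality argument of Kaledin, used in \cite{bm}.

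\begin{propo}\label{koszul}
Let $U$ be multiplicity free, and suppose that $\pi^*\ul U$ is tilting on $Y$ with endomorphism algebra $C=C(U)$. Then $C$ is Koszul of global dimension $2d$, and $A=\End(\ul U)$ has global dimension at most $d$.
\end{propo}

\begin{proof}
The part $C_0$ of total degree zero is semisimple, and $A$ is the part of $\xi$-degree zero. Since $A$ has finite global dimension, the $A$-module $C_0$ corresponds to an object $E\in D^b(X)$. The $C$-module $C_0$ then corresponds to $s_*E$, which is perfect and has proper support.

Let $\Sigma$ be the set of triples $(p,a,b)$ such that the $p$th term of the minimal bigraded projective resolution of $C_0$ has a generator of bidegree $(a,b)$. By minimality,
\begin{equation}\label{ineq}
a\geq0,\qquad b\geq0,\qquad a+b\geq p.
\end{equation}
The bigrading comes from the action of $(\C^*)^2$ scaling $v$ and $\xi$. Take the residue of $dv_1\cdots dv_n\,d\xi_1\cdots d\xi_n/\mu$ and contract it with a generator of the Lie algebra of $\hG$. This is a nowhere vanishing volume form on $Y$, of bidegree $(d,d)$. Equivariant Serre duality between $\Ext^p(s_*E,s_*E)$ and $\Ext^{2d-p}(s_*E,s_*E)$ therefore shows that $\Sigma$ is stable under
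$$(p,a,b)\longmapsto(2d-p,\;d-a,\;d-b).$$
Applying \eqref{ineq} to both triples gives $a+b=p$ and $a,b\leq d$. Moreover $(2d,d,d)\in\Sigma$. So $C$ is Koszul of global dimension $2d$.

The part of the resolution of $\xi$-degree zero is a projective resolution of $C_0$ over $A$. Its generators have $b=0$, and so $p=a\leq d$.
\end{proof}

\begin{theorem}\label{cotan}
For every height function $h$, the bundle $U^h\otimes\OO$ is tilting on both $Y$ and $Y'$, with endomorphism algebra $C_h$. It gives equivalences
$$D^b(Y)\xrightarrow{\;R\Psi_h\;}D^b(C_h)\xleftarrow{\;R\Psi'_h\;}D^b(Y').$$
The algebra $C_h$ is Koszul of global dimension $2d$. It is the quotient of the path algebra of the double of $Q_h$ by quadratic relations.
\end{theorem}

\begin{proof}
By symmetry it suffices to treat $Y$, where the bundle is tilting by Theorem~\ref{canon} with $p=1$. Consider the sequences
$$0\to\Sym^{k-1}\ul V\xrightarrow{\;\mu\;}\Sym^k\ul V\to\Sym^kT\to0.$$
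By Lemma~\ref{vanishing} they stay exact under $\Hom(F^h,F^h\otimes-)$. Summing over $k$ identifies $\End(\F^h)$ with the quotient of $(\C[V\times V^*]\otimes\End U^h)^{\hG}$ by $\mu$, which is $C_h$. Proposition~\ref{koszul} now applies, and in particular $\perf C_h=D^b(C_h)$.

A Koszul algebra is quadratic. The degree one part of $C_h$ is
$$\Hom_{\hG}(U^h,V\otimes U^h)\oplus\Hom_{\hG}(V\otimes U^h,U^h).$$
By the proof of Lemma~\ref{heights}, it has a basis consisting of the arrows of $Q_h$ and their opposites.
\end{proof}

For $n=2$ we have $Y=K$, so $C_h\cong B\cong\Pi_\Gamma$ and we recover Brav's equivalences. We now prove the converse.

\begin{theorem}\label{complete}
Let $F$ be a vector bundle on $X$. The following are equivalent.
\begin{enumerate}
\item[(a)] The indecomposable summands of $F$ are the $F_i^h$ for a height function $h$.
\item[(b)] The bundle $\pi^*F$ is tilting on $Y$, and its restriction to $Y^\circ$ extends to a tilting bundle on $Y'$.
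\item[(c)] The bundle $\pi^*F$ is tilting on $Y$, and $F\cong\ul U$ for a representation $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{cotan} shows that (a) implies (b).

\medskip
\noindent(b) $\Rightarrow$ (c). Regard $F$ as an equivariant bundle on $V\smallsetminus0$, and let $M=H^0(V\smallsetminus0,F)$. This is a finitely generated reflexive $S$-module, graded by weights. It suffices to show that $M$ is free at the origin, since an equivariant splitting of $M\to U:=M/S_{>0}M$ then gives $M\cong S\otimes U$. For $n=2$ reflexive modules are locally free. So let $n\geq3$. We argue by thickening a hyperplane, as in Horrocks' splitting criterion.

Put $E=F^*\otimes F$. The local cohomology of $\pi^*E$ along the zero section is
$$H^2_X(Y,\pi^*E)=\bigoplus_{m\geq0}H^{2-d}(X,E\otimes\omega\otimes\Sym^m\Omega_X).$$
The $m$th summand is dual to $H^{2d-2}(X,E\otimes\Sym^mT)$, which vanishes because $\pi^*F$ is tilting and $2d-2>0$. Since also $H^1(Y,\pi^*E)=0$, we obtain
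\begin{equation}\label{unique}
H^1(Y^\circ,\pi^*E)=0.
\end{equation}

Let $Y'_k=[\{\mu^k=0,\ \xi\neq0\}/\hG]$, and let $Y_k^\circ$ be its open substack $v\neq0$. The ideal of $Y'_k$ in $Y'_{k+1}$ is isomorphic to $\OO_{Y'}$. Let $\G_1$ be the given tilting bundle on $Y'=Y'_1$. As $\Ext^2(\G_1,\G_1)=0$, it extends successively to bundles $\G_k$ on $Y'_k$. By \eqref{unique}, each successive extension is unique over $Y^\circ$. Hence the restrictions $\G_k|_{Y_k^\circ}$ are compatibly isomorphic to the pull-backs of $F$ along the maps $Y_k^\circ\to X$.

Now forget the group, fix $\xi\neq0$, and restrict to $V\times\{\xi\}$. We get compatible vector bundles on the schemes $\operatorname{Spec}S/\xi^k$, which agree with $F/\xi^kF$ away from the origin. These schemes are affine and Cohen--Macaulay of dimension at least two, so sections extend across the origin. It follows that
$$H^0(V\smallsetminus0,F/\xi^kF)\longrightarrow H^0(V\smallsetminus0,F/\xi F)$$
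is surjective, and that its target is a projective $S/\xi$-module. By surjectivity, the connecting map
$$H^0(V\smallsetminus0,F/\xi F)\longrightarrow H^1(V\smallsetminus0,F)$$
has image in $\xi^{k-1}H^1(V\smallsetminus0,F)$ for every $k$. But $H^1(V\smallsetminus0,F)$ has finite length, since $F$ is locally free and $n\geq3$. So the connecting map is zero, and $M/\xi M=H^0(V\smallsetminus0,F/\xi F)$ is projective over $S/\xi$. As $\xi$ is a non-zero-divisor on $M$, the module $M$ is free at the origin.

\medskip
\noindent(c) $\Rightarrow$ (a). We may assume that $U$ is multiplicity free. By Proposition~\ref{onlyK}, it suffices to show that $F$ pulls back to a tilting bundle on $K$. For $n=2$ this is the hypothesis.

For $n\geq3$, the locus $v=0$ has codimension $d\geq2$ in the normal variety $N$, so $\End(\pi^*F)=C(U)$. By Proposition~\ref{koszul}, $A=\End(F)$ has global dimension at most $d$. We finish with an argument of Buchweitz--Hille, recalled in \cite{tom}. Under $D^b(X)\simeq D^b(A)$, tensoring with $\omega^{-1}$ becomes the shifted inverse Serre functor $\RHom_A(A^*,-)[d]$. This preserves complexes with no cohomology in positive degrees, because $A^*$ has projective dimension at most $d$. Hence $\Ext^p(F,F\otimes\omega^{-m})=0$ for $p>0$ and $m\geq0$. The pull-back of $F$ to $K$ also generates, so it is tilting.
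\end{proof}

\section{Spherical twists and $\PP$-twists}\label{twists}

Let $E_i^h\in D^b(X)$ correspond to the $i$th simple module over $\End(F^h)$. It is characterized by $\RHom(F_j^h,E_i^h)=\delta_{ij}\C$. Let $Z$ be either $K$ or $Y$, and put $\E_i^h=s_*E_i^h$. The canonical bundle of $Z$ is trivial, so adjunction and Serre duality give
\begin{equation}\label{dual}
\RHom(\F_j^h,\E_i^h)=\delta_{ij}\C,\qquad\RHom(\E_i^h,\F_j^h)=\delta_{ij}\C[-\dim Z].
\end{equation}

Throughout this section $i$ is a source of $Q_h$ and $h'=\sigma_i^-h$. As in Lemma~\ref{heights}, we write $u=U_i^h$ and $u'=U_i^{h'}$.

\begin{lemma}\label{simple}
We have $E_i^h\cong\ul u'[d]$.
\end{lemma}

\begin{proof}
We use \eqref{cohomology}. Since $u'\in\U^-$, we have $\Hom(F_j^h,\ul u')=0$. Next, $\Ext^d(F_j^h,\ul u')=\Hom_{\hG}(U_j^h,\Sym V\otimes u)$. For $k>0$ the representation $\Sym^kV\otimes u$ lies in $\chi\otimes\U^+$, so only $k=0$ contributes.
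\end{proof}

Put $\LL=s_*\ul u'=\E_i^h[-d]$. The twists along $\LL$ and along $\E_i^h$ are the same.

All functors below are induced by dg functors that commute with direct sums. Let $Z^\circ\subset Z$ be the complement of the zero section, and let $Z'$ be $K$ or $Y'$ according as $Z$ is $K$ or $Y$. Call $\Phi\colon D^b(Z)\to D^b(Z')$ \emph{trivial over $Z^\circ$} if there is a natural isomorphism $\Phi(\G)|_{Z^\circ}\cong\G|_{Z^\circ}$. We use the same term for endofunctors of $D^b(Y)$.

\begin{lemma}\label{compare}
Let $\Phi_1,\Phi_2$ be trivial over $Z^\circ$. If $\Phi_1\F^h$ and $\Phi_2\F^h$ are isomorphic vector bundles, then $\Phi_1\cong\Phi_2$.
\end{lemma}

\begin{proof}
Let $D=\End(\F^h)$. Restriction identifies $D$ with $\End(\F^h|_{Z^\circ})$. For $Z=K$ this is Theorem~\ref{canon}, and otherwise the zero section has codimension at least two. So an isomorphism $\phi\colon\Phi_1\F^h\to\Phi_2\F^h$ restricts over $Z^\circ$ to a unit $c\in D$. Then $\phi\circ\Phi_1(c^{-1})$ is the identity over $Z^\circ$. It commutes with the action of $D$ on this dense open substack, and hence everywhere.

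Thus $\Phi_1\F^h\cong\Phi_2\F^h$ as sheaves of $D\otimes\OO$-modules. Being concentrated in one degree, they are also isomorphic in the derived category of such modules. Since
$$\Phi_k(-)\cong\RHom(\F^h,-)\otimes^L_D\Phi_k\F^h,$$
the lemma follows.
\end{proof}

\subsection{Spherical twists}

Here $Z=K$. An object $\E$ with proper support is \emph{spherical} if $\RHom(\E,\E)=\C\oplus\C[-n]$. Its twist \cite{st} is
$$\mathsf T_\E(\G)=\Cone\big(\RHom(\E,\G)\otimes\E\to\G\big).$$

\begin{theorem}\label{stwist}
The object $\E_i^h\in D^b(K)$ is spherical, and
$$R\Psi_h^K\cong R\Psi^K_{\sigma_i^-h}\circ\mathsf T_{\E_i^h}.$$
\end{theorem}

\begin{proof}
The tautological section of $\pi^*\omega$ gives a non-split exact sequence
$$0\to\F_i^h\to\F_i^{h'}\to\LL\to0.$$
We have $\RHom(\F_i^{h'},\LL)=\C$ and $\RHom(\F_i^h,\LL)=\C[-d]$, so $\LL$ is spherical. By \eqref{dual}, $\RHom(\LL,\F_i^h)=\C[-1]$ is spanned by the class of this sequence. Hence $\mathsf T_\LL\F_i^h\cong\F_i^{h'}$. Also by \eqref{dual}, the twist fixes $\F_j^h=\F_j^{h'}$ for $j\neq i$.

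So $\mathsf T_\LL$ and $(R\Psi^K_{h'})^{-1}R\Psi_h^K$ both send $\F^h$ to $\F^{h'}$. The first is trivial over $K^\circ$ because $\LL$ is supported on the zero section. The second is trivial over $K^\circ$ because $\F^h$ and $\F^{h'}$ agree there as sheaves of $B$-modules. Now apply Lemma~\ref{compare}.
\end{proof}

The McKay quiver has no loops, so $B$ has a single one-dimensional module at each vertex. The theorem therefore gives $\mathsf T_{\E_i^h}(\E_j^h)\cong\E_j^{h'}$ for all $j$, which for $n=2$ is \cite[Theorem 5.8]{brav}.

\subsection{$\PP$-twists}

Here $Z=Y$. An object $\E$ with proper support is a \emph{$\PP^d$-object} if $\Ext^\bullet(\E,\E)\cong\C[t]/t^{d+1}$ with $\deg t=2$. Writing $H=\RHom(\E,\G)$, its twist \cite{ht} is
$$\mathsf P_\E(\G)=\Cone\Big(\Cone\big(H\otimes\E[-2]\xrightarrow{\,t^\vee\otimes1-1\otimes t\,}H\otimes\E\big)\longrightarrow\G\Big).$$
The last arrow extends evaluation, and the cones are formed on Fourier--Mukai kernels.

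Define the flop equivalence
$$\Theta_h=(R\Psi'_h)^{-1}\circ R\Psi_h\colon D^b(Y)\longrightarrow D^b(Y').$$
It is trivial over $Y^\circ$, since the two tilting bundles agree there as sheaves of $C_h$-modules. If $\G$ is a bounded complex on $[N/\hG]$ whose terms are sums of the $U_j^h\otimes\OO$, then by construction
\begin{equation}\label{window}
\Theta_h(\G|_Y)\cong\G|_{Y'}.
\end{equation}

\begin{theorem}\label{ptwist}
The object $\E_i^h\in D^b(Y)$ is a $\PP^d$-object, and
$$\Theta_h\cong\Theta_{\sigma_i^-h}\circ\mathsf P_{\E_i^h}.$$
\end{theorem}

\begin{proof}
On $[N/\hG]$, contraction with $\xi$ defines a Koszul complex
$$\textstyle\Kos=\big[\,u\otimes\OO\to\bigwedge^{d}V\otimes u'\otimes\OO\to\dots\to V\otimes u'\otimes\OO\to u'\otimes\OO\,\big]$$
in degrees $-n,\dots,0$. It is exact on $Y'$. By Lemma~\ref{heights}, its inner terms are sums of the $U_j^h\otimes\OO$ with $j\neq i$.

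\medskip
\noindent Claim 1: $\LL$ is a $\PP^d$-object, and $\Kos|_Y[-n]\cong\Cone(t\colon\LL[-d-2]\to\LL[-d])$.

Since $\xi(v)=0$, the pull-backs to $Y$ of the sequences
$$\textstyle0\to\bigwedge^{p-1}T\to\bigwedge^p\ul V\to\bigwedge^pT\to0$$
are compatible with contraction. The Koszul complex of $\xi\colon\pi^*T\to\OO_Y$ resolves $s_*\OO_X$. So we get an exact triangle
$$\LL[1]\to\Kos|_Y\to\LL\xrightarrow{\;t\;}\LL[2],$$
which defines $t$ and gives the formula for $\Kos|_Y[-n]$.

By \eqref{dual}, only the two end terms contribute to $\RHom(\Kos|_Y,\LL)$. The right end gives $\C$ in degree $0$, and the left end gives $\C$ in degree $n+d=2d+1$. The long exact sequence of the triangle now shows that
$$t\colon\Ext^{k-2}(\LL,\LL)\to\Ext^k(\LL,\LL)$$
is surjective for $k=1$ and bijective for $2\leq k\leq2d$. As $\End(\LL)=\C$ and there are no extensions outside degrees $0,\dots,2d$, the claim follows.

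\medskip
\noindent Claim 2: $\mathsf P_\LL\F_i^h\cong\G|_Y$, where $\G$ is the cone of the projection $\rho\colon\Kos[-n]\to u\otimes\OO$ onto the left end.

By \eqref{dual} we have $\RHom(\LL,\F_i^h)=\C[-d]$, on which $t^\vee$ vanishes for degree reasons. So by Claim 1, $\mathsf P_\LL\F_i^h$ is the cone of a map $\Kos|_Y[-n]\to\F_i^h$. This map is non-zero because it extends evaluation. The space of all maps $\Kos|_Y[-n]\to\F_i^h$ embeds in $\Hom(\LL[-d],\F_i^h)=\C$, since $\Hom(\LL[-d-1],\F_i^h)=0$. Finally $\rho|_Y\neq0$, because the computation in Claim 1 shows that it induces an isomorphism of one-dimensional spaces on $\Ext^d(-,\LL)$. The two maps are thus proportional, and have isomorphic cones.

\medskip

Up to homotopy and shift, $\G$ is $\Kos$ with its left end removed. The remaining terms are sums of the $U_j^{h'}\otimes\OO$. By \eqref{window} and the exactness of $\Kos$ on $Y'$,
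$$\Theta_{h'}\mathsf P_\LL\F_i^h\cong\G|_{Y'}\cong u\otimes\OO_{Y'}\cong\Theta_h\F_i^h.$$
For $j\neq i$, both $\Theta_{h'}\mathsf P_\LL$ and $\Theta_h$ send $\F_j^h$ to $U_j^h\otimes\OO_{Y'}$, by \eqref{dual}. Both functors are trivial over $Y^\circ$, so Lemma~\ref{compare} completes the proof.
\end{proof}

\begin{rem}
An irreducible representation of weight $q$ sits at a source for the height function with values in $(q-1,q]$. So $s_*\ul u$ is a $\PP^d$-object for every irreducible $u$. By Lemma~\ref{heights}, the twists along these objects generate the same group as the functors $\Theta_{h_1}^{-1}\Theta_{h_2}$, for all pairs of height functions.
\end{rem}

\section{A converse for canonical bundles}\label{range}

Now let $G\subset SL(V)$ be any finite subgroup, with no weighting given. Let $\Lambda$ be a smooth and proper dg algebra, and let $\theta$ be a cofibrant model of the bimodule $\RHom_{\Lambda^e}(\Lambda,\Lambda^e)[d]$. Tensoring with $\theta$ is the inverse Serre functor of $\perf\Lambda$, shifted by $d$. Keller's $n$-Calabi--Yau completion \cite{cy} is
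$$\Pi=\Pi_n(\Lambda)=\bigoplus_{k\geq0}\Pi_k,\qquad\Pi_k=\theta^{\otimes_\Lambda k}.$$
It is the canonical bundle of $\Lambda$: if $\perf\Lambda$ is the derived category of a smooth projective variety of dimension $d$, then $\perf\Pi$ is that of the total space of its canonical bundle \cite{iq}. Below, \emph{graded} refers to the index $k$, not to the cohomological degree.

\begin{theorem}\label{converse}
Suppose that there is a $\C$-linear exact equivalence $\perf\Pi_n(\Lambda)\simeq D^b_G(V)$. Then $G$ has a junior weighting $L$ such that $\perf\Lambda\simeq D^b(X_L)$.
\end{theorem}

The difficulty is that the equivalence is not assumed to respect any grading. We shall construct one that does, using four lemmas. The first is a dg version of a theorem of Minamoto \cite{min}. It uses the standard exact sequence of graded bimodules
\begin{equation}\label{bimodule}
0\to\Pi\otimes_\Lambda\theta\otimes_\Lambda\Pi\to\Pi\otimes_\Lambda\Pi\to\Pi\to0.
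\end{equation}
This shows that $\Pi$ is perfect as a graded bimodule. It also shows that the category $D^{\gr}_{\mathrm{fd}}(\Pi)$ of graded modules with finite-dimensional total cohomology lies in $\perf^{\gr}\Pi$.

\begin{lemma}\label{tails}
There is an equivalence $\perf\Lambda\simeq\perf^{\gr}\Pi/D^{\gr}_{\mathrm{fd}}(\Pi)$, under which $-\otimes\theta$ corresponds to the shift $(1)$.
\end{lemma}

\begin{proof}
For perfect $M$ and large $k$, the map $M_k\otimes^L_\Lambda\Pi(-k)\to M_{\geq k}$ is a quasi-isomorphism and $M/M_{\geq k}\in D^{\gr}_{\mathrm{fd}}(\Pi)$, since this holds for the modules $\Pi(j)$. Hence $\Hom(M_{\geq k},M')=\Hom_\Lambda(M_k,M'_k)$, which vanishes for large $k$ if $M'\in D^{\gr}_{\mathrm{fd}}(\Pi)$. So the morphisms from $M$ to $M'$ in the quotient are $\varinjlim_k\Hom_\Lambda(M_k,M'_k)$.

As $\theta$ is invertible, the functor $E\mapsto E\otimes^L_\Lambda\Pi$ to the quotient is fully faithful. It sends $M_k\otimes\theta^{-k}$ to $M$, and $E\otimes\theta$ to $(E\otimes^L_\Lambda\Pi)(1)$.
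\end{proof}

A weighting $L$ grades $S$, by giving degree $a$ to the dual of the eigenspace $V_a$. On $R$ this is the grading induced by \eqref{grading}.

\begin{lemma}\label{linear}
Every grading $R=\bigoplus_{k\geq0}R_k$ with $R_0=\C$ is induced by a weighting, after a $G$-equivariant automorphism of $S$.
\end{lemma}

\begin{proof}
The group $G$ contains no reflections. So the locus $V^f$ where it acts freely has complement of codimension at least two and is simply connected, and $V^f/G$ is the smooth locus of $\operatorname{Spec}R$. The grading gives an action of $\C^*$ on $V^f/G$.

Let $r=|G|$. The map $\C^*\times V^f\to V^f/G$, $(\lambda,v)\mapsto\lambda^r\cdot[v]$, is trivial on fundamental groups. So it lifts uniquely to a morphism $\C^*\times V^f\to V^f$ that is the identity at $\lambda=1$. By uniqueness of lifts, this is an action commuting with $G$. The element $e^{2\pi\ii/r}$ acts by a deck transformation $z\in G$. We obtain a $G$-stable $\frac1r\Z$-grading on $S=\OO(V^f)$ extending the given one.

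If $f\neq0$ has degree $a$, then its norm $\prod_gg(f)\in R$ has degree $ra$. So $a\geq0$, and if $a=0$ then $f$ is a unit, hence constant. Thus $S_{>0}$ is the ideal of a $G$-fixed point of $V$. Choose a graded $G$-stable complement of $S_{>0}^2$ in $S_{>0}$. It is isomorphic to $V^*$ as a $G$-module, and it generates $S$, freely since its dimension is $n$. After an equivariant automorphism we may take it to be $V^*$. Its grading is then given by some $L\in\End_G(V)$ with positive eigenvalues and $\exp(2\pi\ii L)=z$.
\end{proof}

For the next two lemmas fix a weighting and a lift $h$. Let $\m=R_{>0}$, and let a hat on a ring or module denote $\m$-adic completion. The \emph{Euler derivation} $e$ of a graded algebra multiplies elements of degree $k$ by $k$. A \emph{connection} on a module is a linear map $\nabla$ with $\nabla(xa)=\nabla(x)a+x\,e(a)$. The idea of grading a rigid module by the eigenspaces of a connection is taken from Keller--Murfet--Van den Bergh \cite{kmv}.

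\begin{lemma}\label{connection}
Let $H$ be a finitely generated $\widehat R$-module with a connection $\nabla$ over $R$, and let $H^{\gr}=\bigoplus_{a\in\C}H_a$ be the sum of the generalized eigenspaces of $\nabla$. Then $H^{\gr}$ is a finitely generated $R$-module with $H_aR_k\subset H_{a+k}$, and
$$H=\prod_aH_a=H^{\gr}\otimes_R\widehat R.$$
Every non-zero polynomial in $\nabla$ is bijective on $H/H^{\gr}$.
\end{lemma}

\begin{proof}
The connection preserves each $\m^kH$. Its eigenvalues on $\m^kH/\m^{k+1}H$ have the form $a+l$, where $a$ is an eigenvalue on $H/\m H$ and $l\geq k$. So the generalized eigenspaces of the finite-dimensional spaces $H/\m^kH$ stabilize, and in the limit $H=\prod H_a$. This gives the last assertion, since a polynomial has finitely many roots.

The inclusion $H_aR_k\subset H_{a+k}$ follows from the Leibniz rule. Homogeneous lifts of a basis of $H/\m H$ generate $H$ over $\widehat R=\prod R_k$. Taking components, they generate $H^{\gr}$ over $R$. The completion of a finitely generated graded module is the product of its components.
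\end{proof}

We turn such a $\C$-grading into a $\Z$-grading by placing $H_a$ in degree $\lfloor\operatorname{Re}a\rfloor$.

\begin{lemma}\label{forms}
Let $B'$ be a graded $R$-algebra, finite over $R$, with $\widehat{B'}\cong\widehat B$ as $\widehat R$-algebras. Then $B'$ is graded Morita equivalent to $B^h$.
\end{lemma}

\begin{proof}
We first show that every $\widehat R$-linear derivation $\delta$ of $\widehat B$ is inner. By Morita invariance of first Hochschild cohomology, we may replace $\widehat B$ by $\widehat S\rtimes G$. Write $\delta(f)=\sum_g\delta_g(f)g$ for $f\in\widehat S$. Then $\delta_1$ is an $\widehat R$-linear derivation of the domain $\widehat S$, which is finite over $\widehat R$, so $\delta_1=0$. For $g\neq1$, the equation $\delta(ff')=\delta(f'f)$ gives
$$\delta_g(f)\,(g(f')-f')=\delta_g(f')\,(g(f)-f).$$
As $g$ is not a reflection, there are linear forms $x,y$ with $g(x)-x$ and $g(y)-y$ linearly independent, and so coprime. Hence $\delta_g(f)=c_g(g(f)-f)$ for some $c_g\in\widehat S$. After subtracting $[\sum c_gg,-]$, we may assume that $\delta$ vanishes on $\widehat S$. Then $\delta(g)g^{-1}$ centralizes $\widehat S$, so it lies in $\widehat S$. These elements form a $1$-cocycle of the finite group $G$, which is a coboundary. So $\delta$ is inner.

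Now the Euler derivations $e'$ of $B'$ and $e$ of $B^h$ extend to $\widehat B$ and agree on $\widehat R$. So $e'-e=[b,-]$ for some $b\in\widehat B$. The map $\nabla(x)=e(x)+bx$ satisfies
$$\nabla(a'xa)=e'(a')xa+a'\nabla(x)a+a'x\,e(a).$$
By Lemma~\ref{connection}, its generalized eigenvectors form a graded $(B',B^h)$-bimodule, finite over $R$, with completion $\widehat B$. This bimodule is a projective generator over $B^h$ with endomorphism algebra $B'$. Indeed, these properties hold after completion, and each amounts to the vanishing of finitely generated graded $R$-modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
The object $W\otimes\OO_V$ corresponds to a tilting object of $\perf\Pi$ with endomorphism algebra $B$. By \cite{keller} there is an equivalence $D(\Pi)\simeq D(B)$ given by a bimodule, and we use it to identify the two categories. We write $H^\bullet(M)=\Hom^\bullet(\Pi,M)$ for cohomology as a $\Pi$-module.

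\medskip
\noindent Step 1: the weighting.

Morita invariance gives $HH^0(\Pi)\cong R$, compatibly with the actions on the derived category. Since $\Pi$ is a perfect graded bimodule, $R$ is graded, and its homogeneous elements act homogeneously on graded modules. The graded map $R\to H^0(\Pi)$ is injective, because an element acting by zero on $\Pi$ acts nilpotently on the perfect object $B$. So $R$ has no negative degrees, and $R_0$ is a finite-dimensional domain, hence $\C$. By Lemma~\ref{linear}, after composing with an autoequivalence of $\Coh_G(V)$, we may assume that the grading comes from a weighting $L$. Fix a lift $h$.

\medskip
\noindent Step 2: a connection on $\widehat B$.

The $B$-module $\widehat B$ is flat, and it is the linear dual of $J=\varinjlim(B/\m^kB)^*$. Hence
$$\Ext^1_B(\widehat B,\widehat B)=\operatorname{Tor}_1^B(\widehat B,J)^*=0.$$
Represent $\widehat B$ by a semi-free dg $\Pi$-module $M$. A basis of $M$ defines a connection $\nabla_0$, which need not commute with the differential $d_M$. The commutator $[d_M,\nabla_0]$ is a closed $\Pi$-linear endomorphism of degree one, so it equals $[d_M,\phi]$ for some $\Pi$-linear $\phi$. Then $\nabla=\nabla_0-\phi$ is a connection commuting with $d_M$. It induces a connection on $H=H^\bullet(M)$. This is a finitely generated $\widehat R$-module, because $\Pi$ is perfect in $D(B)$.

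\medskip
\noindent Step 3: a graded module $M^{\gr}$ with completion $\widehat B$.

The connection makes $M$ a dg module over the Ore extension $\Pi[\partial]$, in which $\partial a=a(\partial-k)$ for $a\in\Pi_k$. Replace $M$ by a semi-free resolution over $\Pi[\partial]$, which is torsion free over $\C[\partial]$. It embeds in $M'=M\otimes_{\C[\partial]}\C(\partial)$, a dg $\Pi[\partial]$-module by the rule $(x\otimes f(\partial))a=xa\otimes f(\partial-k)$. Put
$$M^{\gr}=(M'/M)[-1].$$
This module is torsion over $\C[\partial]$, so it is the sum of its generalized eigenspaces. These make it a graded dg $\Pi$-module.

By Lemma~\ref{connection}, $H^\bullet(M')=H/H^{\gr}$. So the connecting map $M^{\gr}\to M$ induces the inclusion $H^{\gr}\subset H$ on cohomology. In $D(B)$, the resulting map
$$M^{\gr}\otimes_R\widehat R\longrightarrow\widehat B$$
is an isomorphism, because it becomes one after applying $\Hom^\bullet(\Pi,-)$. Since $H^{\gr}$ is finite over $R$ and $B\in\perf\Pi$, the $R$-module $\Hom^\bullet(B,M^{\gr})$ is finite too. As $B$ has finite global dimension, $M^{\gr}$ is perfect. It is then perfect as a graded module, because graded morphisms form a natural direct summand of ungraded ones.

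\medskip
\noindent Step 4: $M^{\gr}$ is a graded tilting object.

For any graded dg module $M''$, Step 3 gives
$$\Big(\bigoplus_l\Hom^\bullet_{\gr}(M^{\gr},M''(l))\Big)\otimes_R\widehat R\;\cong\;\Hom^\bullet_{\widehat B}(\widehat B,M''\otimes_R\widehat R).$$
A graded $R$-module that vanishes after tensoring with $\widehat R$ is zero. Taking $M''=M^{\gr}$, we see that $M^{\gr}$ has no self-extensions of non-zero cohomological degree, and that its graded endomorphism algebra $B'$ has completion $\widehat B$. If the left side vanishes for some $M''$, then $M''\otimes_R\widehat R=0$. Hence $H^\bullet(M'')\otimes_R\widehat R=0$ and $M''=0$. So the objects $M^{\gr}(l)$ generate the graded derived category.

\medskip
\noindent Step 5: conclusion.

By Step 4 and Lemma~\ref{forms}, there are equivalences
$$\perf^{\gr}\Pi\simeq\perf^{\gr}B'\simeq\perf^{\gr}B^h\simeq D^b_{\hG}(V),$$
which take $(1)$ to tensoring with $\chi$. They match the objects with finite-dimensional cohomology, since these are the $M''$ for which $\bigoplus_l\Hom^\bullet_{\gr}(P,M''(l))$ is finite-dimensional for every perfect $P$. Passing to quotients, Lemma~\ref{tails} gives
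$$\perf\Lambda\simeq D^b(X_L),$$
and the inverse Serre functor shifted by $d$ becomes tensoring with $\ul\chi$. On $X_L$ that functor is tensoring with $\omega^{-1}=\det\ul V=\ul\chi^{\tr L}$. So $\ul\chi^{1-\tr L}$ is trivial. Negative powers of $\ul\chi$ have no sections, and therefore $\tr L=1$.
\end{proof}

\begin{rem}
If $V$ is irreducible, a weighting is a scalar by Schur's lemma. The theorem then says that $G$ must contain the centre of $SL(V)$, and that the base is derived equivalent to $[\PP(V)/\tG]$. In particular, for non-abelian subgroups of $SL_2(\C)$, Kirillov's category $D^b_{\tG}(\PP^1)$ is the only smooth and proper one whose canonical bundle is derived equivalent to $\Pi_\Gamma$.
\end{rem}

\end{document}
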